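\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FFF}{\mathcal F}
\newcommand{\MMM}{\mathcal M}
\newcommand{\OOO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\db}{\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wt}{\widetilde}

\title[The small holonomy limit of singular instantons]
{The small holonomy limit of the moduli space of singular instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limit of the Kronheimer--Mrowka moduli spaces of
$SU(N)$ instantons singular along a surface $\Sigma$ in a closed
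four-manifold $X$, as the holonomy around $\Sigma$ tends to the
identity. The metric is assumed to be Hermitian near $\Sigma$; the pair
$(X,\Sigma)$ is arbitrary. The limit is the space of pairs $(A,L)$, where
$A$ is an ordinary instanton on $X$ and $L$ is a flag of subbundles over
$\Sigma$ which is holomorphic with respect to $A$. Any sequence with fixed
Chern numbers subconverges to such a pair away from finitely many points,
and near a regular pair the moduli spaces form a trivial family.

Besides the usual instanton bubbles, there are bubbles whose energy tends
to zero with the holonomy. They survive in the limit as degenerations of
the flag.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $X$ be a closed connected oriented Riemannian four-manifold, and let
$\Sigma\subset X$ be a closed connected oriented surface of genus $g$. A
singular instanton is an anti-self-dual $SU(N)$ connection on
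$X\setminus\Sigma$, of finite energy, whose holonomy along small circles
linking $\Sigma$ converges to the conjugacy class of $\exp(-2\pi i\alpha)$.
Here $\alpha=\diag(\alpha_1,\dots,\alpha_N)$ is real and traceless, and we
take $\alpha_1>\dots>\alpha_N$. Kronheimer and Mrowka introduced the moduli
spaces of these connections in \cite{KM1,KM2} for $N=2$, and in \cite{KM3}
for other groups. The local theory is due to them, to Sibner and Sibner
\cite{SS} and to R\aa de \cite{R}.

A singular instanton determines an extension $E$ of its bundle to $X$ and a
flag $L=(L_1\subset\dots\subset L_{N-1})$ of subbundles of $E|_\Sigma$. Hence
it has an instanton number $k=c_2(E)$ and monopole numbers $l_j=-\deg L_j$.
Denote by $M^\alpha_{k,l}$ the corresponding moduli space. The Chern--Weil
formula of \cite{KM1,KM3} reads
\begin{equation}\label{eq:energy}
\frac1{8\pi^2}\int|F_A|^2=k+\sum_j(\alpha_j-\alpha_{j+1})\,l_j
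-\frac12\sum_i\alpha_i^2\ \Sigma\cdot\Sigma .
\end{equation}

\subsection{}
The compactness theorem of \cite{KM1} requires the holonomy to stay away
from its degenerate values. This paper is about what happens when
$\alpha\to0$. The difficulty can be seen in (\ref{eq:energy}): a bubble with
instanton number zero has energy $O(|\alpha|)$. So small energy does not
exclude bubbling, and the number of bubbles is not bounded in terms of the
energy.

The limit cannot be the moduli space of ordinary instantons, because the
dimensions differ by $4\sum l_j+N(N-1)(1-g)$. This is the expected dimension
of the space of holomorphic flags in a bundle over $\Sigma$. So the natural
candidate is the space $M^0_{k,l}$ of gauge equivalence classes of pairs
$(A,L)$, where $A$ is an ordinary instanton and $L$ is a flag in $E|_\Sigma$
preserved by $\db_A$.

There is much evidence for this candidate. When $X$ is a projective surface
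and $\Sigma$ is a complex curve, Biquard \cite{B} identified the $SU(2)$
moduli spaces with spaces of stable parabolic bundles, and a stable bundle
with any flag is parabolic stable for small weights. In physics, a surface
operator is described either by a holonomy singularity or by a sigma model
on $\Sigma$ with values in the flag manifold \cite{GW,N}. Jarvis and Norbury
\cite{JN} studied the zero mass limit of hyperbolic monopoles, which is the
circle invariant case of the problem on $S^4$, and Kim and Wilkin \cite{KW}
studied the dependence of harmonic metrics on the weights over a curve.
Recently Li and Tian \cite{LT} compactified the rank two moduli spaces over
any compact complex surface, for fixed weights. As far as we know, the limit
$\alpha\to0$ on a general four-manifold has remained open since \cite{KM1}.

\subsection{}
We solve the problem under the following hypothesis on the metric, which is
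in force throughout the paper.
\begin{itemize}
\item[(H)] A neighbourhood $U$ of $\Sigma$ has a complex structure, compatible
with the orientations, for which $\Sigma$ is a complex curve and the metric
is Hermitian.
\end{itemize}
This puts no restriction on $(X,\Sigma)$, nor on the metric away from
$\Sigma$. It holds for the standard tubular metrics, defined by a metric on
$\Sigma$ and a unitary connection on the normal bundle. Our proofs use (H) in
an essential way, and we do not treat metrics which fail to satisfy it.

In Section \ref{s:def} we define $M^\alpha_{k,l}$ for all $\alpha$ in a
neighbourhood $\fa$ of $0$ in the closed Weyl chamber, together with a notion
of convergence. Our first theorem is the following.

\begin{theorem}\label{thm:compact}
Let $\alpha^n\to0$, and let $x_n\in M^{\alpha^n}_{k,l}$ have bounded energy.
Then there are a pair $(A',L')\in M^0_{k',l'}$ and a finite set $S\subset X$
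such that a subsequence of $x_n$ converges to $(A',L')$ over $X\setminus S$.
Each $p\in S$ carries nonzero numbers $(k_p,l_p)\in\ZZ\times\ZZ^{N-1}$, with
$l_p=0$ if $p\notin\Sigma$, such that
$$k=k'+\sum_{p\in S}k_p,\qquad l=l'+\sum_{p\in S}l_p,\qquad
k_p\ge0,\qquad k_p+l_{p,j}\ge0\ \text{ for all }j.$$
\end{theorem}

For singular instantons the energy bound is automatic, by (\ref{eq:energy}).
The inequalities on $(k_p,l_p)$ are the same that hold at fixed holonomy
\cite{KM1,KM3}.

\subsection{}
Let $\mathfrak p_L\subset\mathfrak{sl}(E)|_\Sigma$ be the bundle of
endomorphisms preserving $L$, and let
$\mathfrak n=\mathfrak{sl}(E)|_\Sigma/\mathfrak p_L$. We call
$(A,L)\in M^0_{k,l}$ {\bf regular} if $A$ has central stabiliser and the
linearisation of the equations,
\begin{align*}
\Omega^1(X,\mathfrak{su}(E))\oplus\Omega^0(\Sigma,\mathfrak n)
&\to\Omega^+(X,\mathfrak{su}(E))\oplus\Omega^{0,1}(\Sigma,\mathfrak n),\\
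(b,\xi)&\mapsto\bigl(d_A^+b,\ \db_A\xi+[b^{0,1}|_\Sigma]\bigr),
\end{align*}
is onto. Near such a pair $M^0_{k,l}$ is a manifold of dimension
$$D=4Nk-(N^2-1)(1-b_1+b^+)+4\sum l_j+N(N-1)(1-g).$$
Let $\MMM=\bigsqcup_{\alpha\in\fa}M^\alpha_{k,l}$. The second theorem shows
that $M^0_{k,l}$ is not too big.

\begin{theorem}\label{thm:product}
Any regular pair has an open neighbourhood in $\MMM$ which is homeomorphic to
$\{\alpha\in\fa\mid|\alpha|<\alpha_*\}\times\RR^D$ for some $\alpha_*>0$, by a
homeomorphism whose first component is the holonomy parameter.
\end{theorem}

To give an example, take $N=2$ and $g=2l+1$. A general bundle of degree zero
on $\Sigma$ has no line subbundle of degree $>-l$. It has exactly $2^g$ of
degree $-l$, and they satisfy $H^1(\Sigma,L^{-2})=0$ (see \cite{H}). Let $A$
be an irreducible unobstructed instanton of charge $k$ which restricts to such
a bundle. A sequence in $M^{\alpha^n}_{k,l}$ which converges to $A$ on
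$X\setminus\Sigma$ has no bubbles: in Theorem \ref{thm:compact} all $k_p$
vanish, so $l_p>0$, and $l'<l$ is impossible. By Theorem \ref{thm:product},
for small $\alpha$ the part of $M^\alpha_{k,l}$ near $A$ consists of $2^g$
copies of a neighbourhood of $A$. This gives a geometric meaning to the factor
$2^g$ in the invariants of \cite{KM2}.

\subsection{}
Let us describe the method. Near $\Sigma$ a singular instanton is the Chern
connection of a metric $h$ on a holomorphic bundle, and $h$ behaves like
$|z|^{2\alpha}$, where $z$ is a local equation of $\Sigma$. So $h$ drifts
at speed $O(|\alpha|)$ along the infinite neck with coordinate $-\log|z|$. Let
$h^0$ be the smooth Hermitian--Einstein metric on the same bundle which agrees
with $h$ on the boundary of a tubular neighbourhood of $\Sigma$. The basic
estimate is
$$d(h,h^0)\le2|\alpha|\,G,$$
where $G$ is the Green function of $\Sigma$. It holds with this constant
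for every bundle and every flag, however close to bubbling they are.

Interpolating between $h$ and $h^0$ gives a smooth connection on $X$ whose
self-dual curvature is $O(|\alpha|)$ and for which the flag is holomorphic.
Uhlenbeck's theorem applies to these connections. The bubbles of small energy
are then counted by a degree on $\Sigma$, once we know by how much an instanton
bubble can raise the degree of a subbundle. Inverting the interpolation is a
fixed point problem, and this proves Theorem \ref{thm:product}.

\subsection{Contents}
Section \ref{s:metrics} is preparatory. In Section \ref{s:def} we define the
moduli spaces and their topology, and in Section \ref{s:smoothing} we construct
the smoothing. Theorems \ref{thm:compact} and \ref{thm:product} are proved in
Sections \ref{s:compact} and \ref{s:product}. The last two sections contain
the local analysis which identifies our moduli spaces with those of singular
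instantons.

\subsection{Notation}
We set
$$\fa=\Bigl\{\alpha\in\RR^N\ \Bigm|\ \alpha_1\ge\dots\ge\alpha_N,\
\sum\alpha_i=0,\ \alpha_1-\alpha_N<\tfrac12\Bigr\}$$
and $|\alpha|=\max|\alpha_i|$. We say that $\alpha$ is {\bf generic} if its
entries are distinct. Bundles have rank $N$ and trivialised determinant
unless we say otherwise. Their metrics and frames have determinant one, and
their connections and isomorphisms preserve the trivialisation. Holomorphic
coordinates $(w,z)$ near $\Sigma$ always satisfy $\Sigma=\{z=0\}$. The letters
$C$ and $c$ denote positive constants which may vary from one formula to the
next.

\section{Hermitian metrics near a complex curve}\label{s:metrics}

\subsection{Comparing two metrics}
Let $\omega$ be the fundamental form on $U$, and let $P=i\Lambda\partial\db$.
We call $u$ subharmonic if $Pu\ge0$ as a distribution. We will use the maximum
principle, and the mean value inequality: if $u\ge0$ and $Pu\ge-Cu$, then $u$ is
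locally bounded by its $L^1$ norm. Since $P\log|z|=0$, a subharmonic function on
the complement of $\Sigma$ which is bounded above extends across $\Sigma$.

For a metric $h$ on a holomorphic bundle, let $K(h)=i\Lambda F_h$. Over $U$ a
unitary connection is anti-self-dual if and only if it is the Chern connection
of a holomorphic structure with $K(h)=0$. If $h'$ is another metric and
$q=h^{-1}h'$, then (see \cite[\S3]{S})
\begin{equation}\label{eq:trq}
P\tr q=|q^{-1/2}\partial_hq|^2-\tr\bigl(q(K(h')-K(h))\bigr).
\end{equation}
It follows that $P\log\tr q\ge-|K(h)|_h-|K(h')|_{h'}$, with operator norms.
Apply this to the $m$-th symmetric power, divide by $m$ and let $m\to\infty$.
We get the same inequality for the logarithm of the largest eigenvalue of $q$.
Define the distance $d(h,h')$ to be the largest absolute value of an eigenvalue
of $\log q$. By symmetry,
\begin{equation}\label{eq:d}
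P\,d(h,h')\ge-|K(h)|_h-|K(h')|_{h'}.
\end{equation}

\subsection{Two barriers}
Let $r$ be the norm of the canonical section of $\OOO(\Sigma)$ for some smooth
metric. Then $P\log r$ extends smoothly across $\Sigma$. Take a small tubular
neighbourhood $\Omega=\{r\le t\}\subset U$. Let $\rho$ be a smooth function on
$\Omega$, positive in the interior and equal near $\partial\Omega$ to the
distance to $\partial\Omega$.

The {\bf Green function} $G\ge0$ is defined by the conditions that $G+\log r$
is smooth, $PG=0$ off $\Sigma$, and $G=0$ on $\partial\Omega$. We have
$Pr^{1/2}\ge cr^{-3/2}-C$ and $P\rho^{1/2}\le-c\rho^{-3/2}+C$. So, adding a smooth
function to a multiple of $\rho^{1/2}-r^{1/2}$, we obtain a continuous function
$\psi\ge0$ on $\Omega$ which vanishes on $\partial\Omega$ and satisfies
$P\psi\le-(r^{-3/2}+\rho^{-1})$ off $\Sigma$.

\begin{lemma}\label{lem:barrier}
Let $u$ be continuous on $\Omega\setminus\Sigma$ and zero on $\partial\Omega$.
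Suppose that $Pu\ge-\epsilon(r^{-3/2}+\rho^{-1})$ and $u\le a|\log r|+C$, with
$a,\epsilon\ge0$. Then $u\le aG+\epsilon\psi$.
\end{lemma}
\begin{proof}
For $a'>a$ the function $u-a'G-\epsilon\psi$ is subharmonic, vanishes on
$\partial\Omega$ and tends to $-\infty$ at $\Sigma$.
\end{proof}

\subsection{Interior estimates and holomorphic frames}
Let $H$ be the matrix, in a holomorphic frame, of a metric with $K=0$. Put
$\theta_j=H^{-1}\partial_jH$, where $j$ is $w$ or $z$. The equation is
$g^{j\bar k}\partial_{\bar k}\theta_j=0$. Since
$\nabla_j\theta_w=\partial_w\theta_j$, differentiating gives
$g^{j\bar k}\nabla_{\bar k}\nabla_j\theta_w=O(|F|)$. Furthermore
$|F|\le C|\db\theta_w|$. Indeed, $\db\theta_w$ contains $F_{w\bar w}$ and
$F_{w\bar z}$, and the other components are determined by unitarity and by
$\Lambda F=0$. So the Bochner formula gives
\begin{equation}\label{eq:bochner}
P|\theta_w|^2\ge c|\db\theta_w|^2-C|F||\theta_w|\ge c|F|^2-C|\theta_w|^2,
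\end{equation}
and similarly for $\theta_z$. Norms of endomorphisms are taken with respect
to $H$.

\begin{lemma}\label{lem:interior}
If $H$ and $H^{-1}$ are bounded on a polydisc, then all derivatives of $H$ are
bounded on any smaller polydisc. If $H'$ is another such solution, then on the
smaller polydisc $\|H-H'\|_{C^m}\le C_m\sup|H-H'|$, the supremum being taken over
the larger one. The constants depend only on the polydiscs, on the given bounds
and on $C^\infty$ bounds for $\omega^{\pm1}$.
\end{lemma}
\begin{proof}
By (\ref{eq:trq}) we have $P\tr H\ge c|\theta|^2$, which bounds $\theta$ in
$L^2_{\loc}$. By (\ref{eq:bochner}) and the mean value inequality $\theta$ is
locally bounded, and the first claim follows by bootstrapping. The difference
$H-H'$ then satisfies a linear elliptic system with smoothly bounded
coefficients.
\end{proof}

\begin{lemma}\label{lem:frames}
Let $V$ be a product of two bounded plane domains, $V'\Subset V$ a smaller such
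product, and $m\ge1$. If $\db+b$ is integrable on $V$ and $b$ is small in
$C^{m,1/2}$, then $\db+b$ has a holomorphic frame $e$ on $V'$ with
$\|e-1\|_{C^{m+1,1/2}}\le C\|b\|_{C^{m,1/2}}$.
\end{lemma}
\begin{proof}
This is the argument of \cite[\S2.2]{DK}. Solve the equation in $z$, with
parameter $w$, using a cutoff function, the Cauchy transform and the contraction
principle. In the new frame the remaining coefficient is holomorphic in $z$, and
we solve in $w$ in the same way. Interior elliptic estimates give the stated
bound. Finally, divide by an $N$-th root of the determinant.
\end{proof}

\section{Instantons with holonomy parameter $\alpha$}\label{s:def}

\subsection{Adapted metrics}
Let $E$ be a holomorphic bundle on $U$, and let $L$ be a full flag of holomorphic
subbundles of $E|_\Sigma$. A local frame $(e_i)$ is {\bf adapted} if
$e_1,\dots,e_j$ span $L_j$ along $\Sigma$ for every $j$. A metric on
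$E|_{U\setminus\Sigma}$ is {\bf $\alpha$-adapted} if, near each point of $\Sigma$,
its matrix in an adapted frame is at bounded distance from
$$H_\alpha=\diag(|z|^{2\alpha_1},\dots,|z|^{2\alpha_N}).$$
This does not depend on the frame, which may be taken of class $C^1$, because in
a change of adapted frames the entries below the diagonal are $O(r)$. Note that
$H_\alpha$ is flat.

Suppose that $h$ is $\alpha$-adapted and $K(h)=0$. On a ball of radius $cr$ at
distance $r$ from $\Sigma$, multiply an adapted holomorphic frame by the constant
matrix $r^{-\alpha}$ and dilate the ball to unit size. Then Lemma
\ref{lem:interior} applies. In particular
\begin{equation}\label{eq:whitney}
|\theta|\le Cr^{-1},\qquad|F_h|\le Cr^{-2}.
\end{equation}

\subsection{Definition of the moduli spaces}
Let $\alpha\in\fa$. An {\bf $\alpha$-instanton} consists of
\begin{enumerate}
\item a smooth bundle $E\to X$, a holomorphic structure on $E|_U$, and a
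holomorphic full flag $L$ in $E|_\Sigma$;
\item an $\alpha$-adapted metric $h$ on $E|_{X\setminus\Sigma}$;
\item an anti-self-dual $h$-unitary connection $A$ on $X\setminus\Sigma$ which
induces the given holomorphic structure on $U\setminus\Sigma$.
\end{enumerate}
Let $M^\alpha_{k,l}$ be the set of isomorphism classes of those with $c_2(E)=k$
and $\deg L_j=-l_j$. By Lemma \ref{lem:dirichlet} below, a $0$-instanton is smooth
across $\Sigma$, so $M^0_{k,l}$ is the space of pairs of the introduction. For
generic $\alpha$ we recover the singular instantons:

\begin{theorem}\label{thm:equiv}
\begin{enumerate}
\item The connection of an $\alpha$-instanton has finite energy, and its holonomy
along the circles $\{w\}\times\{|z|=r\}$ converges uniformly, as $r\to0$, to the
class of $\exp(-2\pi i\alpha)$.
\item If $\alpha$ is generic, any anti-self-dual $SU(N)$ connection on
$X\setminus\Sigma$ with these two properties comes from an $\alpha$-instanton,
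which is unique up to isomorphism.
\end{enumerate}
\end{theorem}

For rank two bundles on compact complex surfaces, results of this kind are due to
Biquard \cite{B}, Li and Narasimhan \cite{LN}, and Li and Tian \cite{LT}. We need
a local statement in any rank, and the proof will be given in Sections
\ref{s:finite} and \ref{s:extension}.

\subsection{Convergence}
Let $S\subset X$ be finite. A sequence of $\alpha^n$-instantons
$(E_n,L^n,h_n,A_n)$ {\bf converges over $X\setminus S$} to an $\alpha$-instanton
$(E,L,h,A)$ if $\alpha^n\to\alpha$ and there are isomorphisms $E\to E_n$ over
$X\setminus S$ under which, in the $C^\infty_{\loc}$ sense,
\begin{enumerate}
\item $h_n\to h$ and $A_n\to A$ on $X\setminus(\Sigma\cup S)$;
\item the holomorphic structures converge on $U\setminus S$;
\item $L^n\to L$ on $\Sigma\setminus S$.
\end{enumerate}
The case $S=\emptyset$ defines the topology of $\MMM$.

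\section{Smoothing a singular instanton}\label{s:smoothing}

Fix a function $\chi$ of $r$, with values in $[0,1]$, and a compact shell
$Y=\{t_1\le r\le t_2\}$ with $0<t_1<t_2<t$. We take $\chi=1$ for $r\le t_1$ and
$\chi=0$ for $r\ge t_2$.

\subsection{The Dirichlet problem}
We use the following theorem of Donaldson \cite{D2}, extended to Hermitian
manifolds by Zhang \cite{Z}. On a holomorphic bundle over a compact connected
Hermitian manifold with nonempty smooth boundary, any smooth metric over the
boundary extends uniquely to a smooth metric with $K=0$. By (\ref{eq:d}) and Lemma
\ref{lem:interior}, continuous boundary values can also be prescribed; the solution
is then continuous, and smooth in the interior.

Let $E$ be a smooth bundle near $\Omega$ with a smooth metric $h_*$, a holomorphic
structure of class $C^{1,1/2}$, and a holomorphic flag $L$ over $\Sigma$. Extend
$L$ to a flag of class $C^{2,1/2}$ over $\Omega$, and split it orthogonally. Then
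$\alpha$ acts diagonally on $E$, and we have the $\alpha$-adapted metric
$\hat h_\alpha=h_*\exp(2\chi\log r\cdot\alpha)$.

\begin{lemma}\label{lem:dirichlet}
For any $\alpha\in\fa$ there is a unique $\alpha$-adapted metric $h^\alpha$ on
$\Omega\setminus\Sigma$ with $K(h^\alpha)=0$ and $h^\alpha=h_*$ on
$\partial\Omega$. The metric $h^0$ extends across $\Sigma$, and is smooth there in
holomorphic frames. We have
\begin{equation}\label{eq:main}
d(h^\alpha,h^\beta)\le2|\alpha-\beta|\,G.
\end{equation}
Furthermore $d(h^\alpha,\hat h_\alpha)\le C$, where $C$ depends only on $h_*$, on
the $C^1$ norm of the holomorphic structure and on the $C^2$ norm of $L$.
\end{lemma}
\begin{proof}
If $h^\alpha$ and $h^\beta$ exist, then their distance is subharmonic, vanishes on
$\partial\Omega$, and is at most $2|\alpha-\beta||\log r|+C$. Lemma
\ref{lem:barrier} gives (\ref{eq:main}), and hence uniqueness. In particular $h^0$
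is the solution of the Dirichlet problem on the whole of $\Omega$.

For existence we use an exhaustion, as in \cite{S}. In an $\hat h_\alpha$-unitary
frame compatible with the splitting, the diagonal part of the Chern connection of
$\hat h_\alpha$ has bounded curvature, because $\partial\db\log r$ is smooth. The
off-diagonal entries are $C^1$ forms multiplied by $r^{\pm\chi(\alpha_i-\alpha_j)}$.
So $|K(\hat h_\alpha)|\le Cr^{-3/2}$. Let $h_\delta$ solve the Dirichlet problem on
$\{\delta\le r\le t\}$ with boundary values $\hat h_\alpha$. By (\ref{eq:d}),
$d(h_\delta,\hat h_\alpha)\le C\psi$. Hence, for $\delta'<\delta$, the maximum
principle gives
$$d(h_\delta,h_{\delta'})\le C\,G/\min_{r=\delta}G\qquad\text{on }\{r\ge\delta\}.$$
So $h_\delta$ converges locally uniformly on $\Omega\setminus\Sigma$. By Lemma
\ref{lem:interior} the limit is a solution.
\end{proof}

\subsection{The smoothing}
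Let $(E,L,h,A)$ be an $\alpha$-instanton. Take a smooth $h_*$ which agrees with $h$
on $\partial\Omega$. Then $h=h^\alpha$ on $\Omega\setminus\Sigma$. Define
\begin{equation}\label{eq:interp}
\wt h=h^\alpha\exp\bigl(\chi\log((h^\alpha)^{-1}h^0)\bigr)
\end{equation}
on $\Omega$, and $\wt h=h$ elsewhere. This is a smooth metric on $E$, equal to $h^0$
near $\Sigma$ and to $h$ near $\partial\Omega$. Let $B$ be its Chern connection on
$\Omega$, extended by $A$ to the rest of $X$. We call $(E,L,\wt h,B)$ the
{\bf smoothing} of the $\alpha$-instanton. The flag $L$ is holomorphic with respect
to $B$, and
\begin{equation}\label{eq:Fplus}
F_B^+=-\tfrac i2\,\phi\,\omega,\qquad\text{where $\phi=K(\wt h)$ is supported in $Y$.}
\end{equation}

\begin{lemma}\label{lem:continuous}
If a sequence converges in $\MMM$, then its smoothings converge in $C^\infty(X)$ up
to isomorphism.
\end{lemma}
\begin{proof}
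Identify the bundles as in the definition of convergence. The mean curvature $K$ of
$h^0$ with respect to the $n$-th holomorphic structure tends to $0$ uniformly, and
$h_n^0\to h^0$ on $\partial\Omega$. By (\ref{eq:d}), $h^0_n\to h^0$ uniformly on
$\Omega$. The convergence is smooth in the interior, by Lemmas \ref{lem:interior}
and \ref{lem:frames}.
\end{proof}

\section{Compactness}\label{s:compact}

This section is devoted to the proof of Theorem \ref{thm:compact}. We write
$x_n=(E_n,L^n,h_n,A_n)$, and we pass to subsequences without further mention.

\subsection{Getting the limiting connection}
By Uhlenbeck's theorem \cite[\S4.4]{DK}, the connections $A_n$ converge modulo gauge
on $X\setminus\Sigma$ outside a finite subset of $X\setminus\Sigma$. Choose $\Omega$
disjoint from this subset, and let $(\wt h_n,B_n)$ be the smoothings. By Lemma
\ref{lem:frames}, near any point of $\Omega\setminus\Sigma$ there are holomorphic
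frames in which $h_n^{\pm1}$ is uniformly bounded. So (\ref{eq:main}) and Lemma
\ref{lem:interior} show that $\wt h_n-h_n=O(|\alpha^n|)$, with all derivatives, on
compact subsets of $X\setminus\Sigma$. In particular $F^+_{B_n}\to0$ and
$$\int|F_{B_n}|^2=8\pi^2k+2\int|F^+_{B_n}|^2$$
is bounded.

The connections $B_n$ are anti-self-dual outside $Y$ and have bounded geometry near
$Y$. So we can apply Uhlenbeck's compactness and removable singularity theorems to
them. We obtain a finite set $S_1$, an instanton $A'$ on a bundle $E'\to X$, and
isometries $E'\to(E_n,\wt h_n)$ over $X\setminus S_1$ under which $B_n\to A'$. Each
$p\in S_1$ has a multiplicity $k_p\ge1$, and $k=c_2(E')+\sum k_p$. For big $n$, the
number $k_p$ is the second Chern number of $E_n$ on a small ball around $p$, relative
to the framing of the boundary given by a frame of $E'$ on the ball.

Under the same isometries, conditions (1) and (2) in the definition of convergence
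hold over $X\setminus S_1$. It remains to study the flags.

\subsection{Modifying the bundle at a bubble}\label{ss:bubble}
Let $p\in S_1\cap\Sigma$. Take coordinates centered at $p$ such that the bidisc
$\{|w|,|z|\le2\}$ contains no other point of $S_1$, and a holomorphic frame $e$ of
$E'$ on it. Let $\Delta=\{|w|<1\}\subset\Sigma$ and
$\Delta^*=\{1/2<|w|<1\}$. The proof of the next lemma uses the description of
instantons by framed bundles and their jumping lines, which goes back to Atiyah
\cite{A} and Donaldson \cite{D1}.

\begin{lemma}\label{lem:bubble}
For big $n$ there are a holomorphic frame $f_n$ of $E_n|_{\Delta^*}$, a subsheaf
$\mathcal G_n\subset E_n|_\Delta$, and a holomorphic map
$\mathcal G_n\to\OOO_\Delta^N$, such that
\begin{enumerate}
\item $f_n\to e$ on $\Delta^*$;
\item the quotient $E_n|_\Delta/\mathcal G_n$ has length at most $k_p$ and is
supported in $\{|w|\le1/2\}$;
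\item over $\Delta^*$ the map is the trivialisation defined by $f_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:frames}, $E_n$ has holomorphic frames $e^1_n$ and $e^2_n$ near the
closures of $\Delta\times\{1/2<|z|<1\}$ and $\Delta^*\times\{|z|<1\}$, both converging
to $e$. On the overlap $e_n^2=e_n^1g_n$ with $g_n\to1$. By the implicit function
theorem there is a Birkhoff factorisation $g_n=g_n^-g_n^+$. Here $g_n^+$ is
holomorphic for $|z|<1$, $g_n^-$ is holomorphic for $1/2<|z|\le\infty$ and equal to
$1$ at $z=\infty$, and both factors are holomorphic in $w\in\Delta^*$ and tend to $1$.
Put $f_n=e_n^2(g_n^+)^{-1}=e^1_ng_n^-$.

Using $e^1_n$, extend $E_n$ trivially from $\Delta\times\{|z|<1\}$ to
$\Delta\times\PP^1$. Then $f_n$ extends to a frame over $\Delta^*\times\PP^1$. Using
this frame, extend trivially to a bundle $\FFF$ on $\PP^1\times\PP^1$. It is
trivialised over $\{|w|>1/2\}\times\PP^1$ and over $\{z=\infty\}$, in a compatible
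way. Since all the frames are close to $e$, we have $c_1(\FFF)=0$ and
$c_2(\FFF)=k_p$.

Let $\pi$ be the projection to the $w$ line, and let $Z_0=\{z=0\}$. The sheaf
$\pi_*\FFF(-Z_0)$ is torsion free of rank zero, so it vanishes. Hence there is an
exact sequence
$$0\to\pi_*\FFF\to\FFF|_{Z_0}\to R^1\pi_*\FFF(-Z_0).$$
The last sheaf is supported in $\{|w|\le1/2\}$. Its length is minus the Euler
characteristic of $\FFF(-Z_0)$, which equals $k_p$ by Riemann--Roch. Take
$\mathcal G_n=\pi_*\FFF|_\Delta$, and map it to $\OOO^N$ by evaluation at $z=\infty$.
\end{proof}

\subsection{Getting the limiting flag}
Apply Lemma \ref{lem:bubble} in disjoint bidiscs around the points of
$S_1\cap\Sigma$. Let $V_n\to\Sigma$ be obtained from $E_n|_\Sigma$ by replacing its
restriction to each disc $\Delta$ by the trivial bundle, glued along $\Delta^*$ by
$f_n$. Since $f_n\to e$, there are smooth identifications of $V_n$ with $E'|_\Sigma$,
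equal outside the discs to the given ones, under which the holomorphic structures
converge on the whole of $\Sigma$. The sheaves $\mathcal G_n$ define a subsheaf of
$E_n|_\Sigma$, which we denote by the same symbol, and a map $\mathcal G_n\to V_n$
which is the identity outside the discs $\{|w|\le1/2\}$.

Fix $j$. In the disc around $p$, the subsheaf $L^n_j\cap\mathcal G_n$ of $L^n_j$ has
colength $c_{p,j}\le k_p$, and we can assume that this number is independent of $n$.
So the line bundle $M_n=\det(L^n_j\cap\mathcal G_n)$ has degree $-l_j-\sum_pc_{p,j}$,
and there is a nonzero holomorphic map
$$u_n:M_n\to\Lambda^jV_n.$$
Since the Picard variety is compact, we can assume that the $M_n$ are holomorphic
structures on a fixed smooth line bundle which converge smoothly to some $M$.
Normalise $\|u_n\|_{L^2}=1$. By elliptic estimates, $u_n$ converges smoothly to a
nonzero holomorphic map $u^{(j)}:M\to\Lambda^jE'|_\Sigma$. Its values are
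decomposable, so it defines a holomorphic subbundle $L'_j\subset E'|_\Sigma$ of rank
$j$. If $m_j$ is the number of zeros of $u^{(j)}$, counted with multiplicity, then
\begin{equation}\label{eq:degrees}
l_j=l'_j+m_j-\sum_pc_{p,j},\qquad\text{where }l'_j=-\deg L_j'.
\end{equation}
Outside the discs, $L^n_j\to L'_j$ smoothly away from the zeros of $u^{(j)}$. In
particular the $L'_j$ form a flag $L'$. Near a zero of $u^{(j)}$ outside the discs the
subbundles $L^n_j$ do not converge, by Hurwitz's theorem, since $u_n$ has no zeros
there.

Now repeat the construction with bidiscs shrinking to the points of $S_1\cap\Sigma$,
and take a diagonal subsequence. The flag $L'$ does not change, because it is
determined by its restriction to an open set. By (\ref{eq:degrees}) the numbers $m_j$
remain bounded. Hence the set $S_2$ of points of $\Sigma\setminus S_1$ near which
$L^n$ does not converge to $L'$ is finite. Put $S=S_1\cup S_2$. Then $x_n$ converges
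to $(A',L')$ over $X\setminus S$.

Finally, take a stage at which the discs miss $S_2$. For $p\in S_2$, let $k_p=0$ and
let $l_{p,j}$ be the order of $u^{(j)}$ at $p$. For $p\in S_1\cap\Sigma$, let $l_{p,j}$
be the number of zeros of $u^{(j)}$ in the disc around $p$, minus $c_{p,j}$. In both
cases $l_{p,j}$ is the difference between the degrees of $L'_j$ and $L^n_j$ on a small
disc around $p$, relative to its boundary, and $k_p+l_{p,j}\ge0$. Set $l_p=0$ for
$p\in S_1\setminus\Sigma$. Formula (\ref{eq:degrees}) gives $l=l'+\sum l_p$, and the
theorem is proved.\qed

\section{The moduli spaces near a regular pair}\label{s:product}

\subsection{A fixed point problem}
Let $(A_0,L_0)$ be a regular pair on a bundle $E$ with metric $h_*$. Let $\mathcal C$
be the Banach space of traceless Hermitian endomorphisms of class $C^{0,1/2}$ supported
in $Y$. For $\phi\in\mathcal C$, consider the equations
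$$d_{A_0}^*(B-A_0)=0,\qquad F_B^+=-\tfrac i2\,\phi\,\omega,\qquad
\db_B\text{ preserves }L,$$
where $B$ is a unitary connection of class $C^{1,1/2}$ and $L$ is a flag of class
$C^{2,1/2}$. By regularity and the implicit function theorem, their solutions near
$(A_0,L_0,0)$ are parametrised smoothly by the pairs $(y,\phi)$, with $y$ in a small
ball $W\subset\RR^D$ and $\|\phi\|\le\eta$. By the slice theorem \cite[\S4.2]{DK}, the
pairs with $\|\phi\|<\eta$ are coordinates on an open set in the space of gauge
equivalence classes of solutions of the last two equations.

For any such solution, $\db_B$ is integrable on $U$ and $K(h_*)=\phi$. Given
$\alpha\in\fa$, let $h^\alpha$ and $h^0$ be given by Lemma \ref{lem:dirichlet}, and
define $\wt h$ on $\Omega$ by (\ref{eq:interp}). Put $q=h_*^{-1}\wt h$ and
$$T(y,\phi,\alpha)=q^{1/2}K(\wt h)\,q^{-1/2}\in\mathcal C.$$

\begin{lemma}\label{lem:fixed}
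We have $T(y,\phi,\alpha)=\phi$ if and only if $\wt h=h_*$.
\end{lemma}
\begin{proof}
If $\wt h=h_*$ then $T=K(h_*)=\phi$. Conversely, suppose that $T=\phi$. Then
$\tr(qK(\wt h))=\tr(qT)=\tr(qK(h_*))$, so $\tr q$ is subharmonic by (\ref{eq:trq}). It
equals $N$ on $\partial\Omega$, so $\tr q\le N$. Since $\det q=1$, this forces $q=1$.
\end{proof}

\begin{lemma}\label{lem:contraction}
The map $T$ is continuous and $\|T\|\le C|\alpha|$. If $|\alpha|$ is small enough, then
$$\|T(y,\phi,\alpha)-T(y,\phi',\alpha)\|\le\tfrac12\|\phi-\phi'\|.$$
For each $m$, a bound for $\phi$ in $C^{m,1/2}$ gives a bound for $T$ in $C^{m+2,1/2}$.
\end{lemma}

The proof of Lemma \ref{lem:contraction} will be given in Section
\ref{ss:contraction}.

\subsection{Proof of Theorem \ref{thm:product}}
Take $\alpha_*$ small. By Lemma \ref{lem:contraction}, for $|\alpha|<\alpha_*$ the map
$T$ has a unique fixed point $\phi(y,\alpha)$ in the ball of radius $\eta$. It lies in
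the open ball and depends continuously on $(y,\alpha)$. By the last statement of the
lemma it is bounded in every $C^m$, so the dependence is continuous in $C^\infty$, and
the same holds for the corresponding $(B,L)$.

By Lemma \ref{lem:fixed}, at the fixed point $h^\alpha=\wt h=h_*$ on $\{t_2\le r\le t\}$.
So $h^\alpha$ extends smoothly by $h_*$ to $X\setminus\Sigma$, and its Chern connection
extends by $B$. The result is an $\alpha$-instanton $\Phi(\alpha,y)$ whose smoothing is
$(E,L,h_*,B)$. The map $\Phi$ is continuous, by (\ref{eq:main}), the estimate
(\ref{eq:lipschitz}) below and Lemma \ref{lem:interior}.

Conversely, take an $\alpha$-instanton with $|\alpha|<\alpha_*$, and recall that its
smoothing satisfies (\ref{eq:Fplus}). Suppose that the smoothing is isomorphic to the
solution with coordinates $(y,\phi)$, where $\|\phi\|<\eta$. By uniqueness in Lemma
\ref{lem:dirichlet}, the metric of the $\alpha$-instanton is $h^\alpha$ on
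$\Omega\setminus\Sigma$, and so $\wt h=h_*$. Hence $\phi=\phi(y,\alpha)$, and the
$\alpha$-instanton is $\Phi(\alpha,y)$. By Lemma \ref{lem:continuous}, the
$\alpha$-instantons just considered form an open subset of $\MMM$, on which $y$ is a
continuous function. So $\Phi$ is a homeomorphism onto this subset.\qed

\subsection{Proof of Lemma \ref{lem:contraction}}\label{ss:contraction}
Take two solutions $(B,L)$ and $(B',L')$ at distance $\epsilon$ in
$C^{1,1/2}\times C^{2,1/2}$. We mark with a prime the objects associated to the second
one. After a unitary gauge transformation which is $O(\epsilon)$ close to the identity
and supported in $\{r<t_1\}$, we can assume that $L=L'$. This does not affect $T$. Write
$\db_{B'}=\db_B+b$, so that $b=O(\epsilon)$ in $C^1$.

We first claim that, uniformly in $\alpha\in\fa$,
\begin{equation}\label{eq:lipschitz}
d(h^\alpha,h'^\alpha)\le C\epsilon\psi.
\end{equation}
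Both metrics are at uniformly bounded distance from $\hat h_\alpha$. By
(\ref{eq:whitney}), and by Lemma \ref{lem:interior} on balls of radius $c\rho$, the
connection matrix of $h'^\alpha$ in bounded adapted holomorphic frames has norm at most
$C(r^{-1}+\rho^{-1})$. The $h'^\alpha$-norm of an endomorphism is at most $Cr^{-1/2}$
times its $h_*$-norm. So the mean curvature of $h'^\alpha$ with respect to $\db_B$ is
bounded by
$$C(|\nabla b|+|b|^2)\le C\epsilon(r^{-3/2}+\rho^{-1}).$$
Now (\ref{eq:lipschitz}) follows from (\ref{eq:d}) and Lemma \ref{lem:barrier}.

Cover the interior of $\Omega\setminus\Sigma$ by small relatively compact polydiscs. On
each of them, Lemma \ref{lem:frames} gives bounded holomorphic frames $e,e'$ with
$e-e'=O(\epsilon)$ in $C^{2,1/2}$. Let $H^\alpha,H^0,H'^\alpha,H'^0$ be the matrices of
the four metrics, and put $R=H^\alpha-H^0$ and $R'=H'^\alpha-H'^0$. By (\ref{eq:main}),
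(\ref{eq:lipschitz}) and Lemma \ref{lem:interior}, in every $C^m$ norm we have
$$R,\ R'=O(|\alpha|),\qquad H'^\alpha-H^\alpha,\ H'^0-H^0=O(\epsilon).$$
Write $K(\wt h)=K(\wt h)-K(h^0)$. Then $T$ is a smooth pointwise function of $e$ and of
the $2$-jets of $H^0$ and $R$, which vanishes with the jet of $R$. No derivative of $e$
appears, and $e$ is of class $C^{m+2,1/2}$ when $\phi$ is of class $C^{m,1/2}$. Together
with (\ref{eq:main}), this proves all the statements except the contraction property. It
also gives
$$\|T-T'\|\le C\bigl(\|R-R'\|_{C^3}+|\alpha|\epsilon\bigr),$$
where the norm is taken on finitely many polydiscs covering $Y$. So it suffices to prove
that $\|R-R'\|_{C^3}/\epsilon\to0$ uniformly as $\alpha\to0$.

Suppose that this fails along a sequence with $\alpha\to0$. Since $R$ and $R'$ tend to
zero, so does $\epsilon$. Passing to a subsequence, the holomorphic structures converge in
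$C^1$ and the frames converge in $C^2$. The four matrices converge smoothly to the matrix
$H_\infty$ of a single metric $h_\infty$, with $K(h_\infty)=0$. The quotients
$(H'^\alpha-H^\alpha)/\epsilon$ and $(H'^0-H^0)/\epsilon$ converge smoothly to solutions
of the equation linearised at $H_\infty$. Since $e'-e=O(\epsilon)$ and $R,R'\to0$, the
limits of $H_\infty^{-1}(R'-R)/\epsilon$ are the matrices of the endomorphism
$$v=h_\infty^{-1}\lim\epsilon^{-1}\bigl((h'^\alpha-h^\alpha)-(h'^0-h^0)\bigr),$$
which is defined on the whole interior of $\Omega\setminus\Sigma$. It satisfies
$\Lambda\db\partial_{h_\infty}v=0$, so $|v|^2$ is subharmonic. By (\ref{eq:lipschitz}) we
have $|v|\le C\psi$. Then Lemma \ref{lem:barrier} gives $v=0$, which is a contradiction.\qed

\section{Adapted metrics have finite energy}\label{s:finite}

We prove (1) of Theorem \ref{thm:equiv}. Work in a small polydisc centered on $\Sigma$,
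which will shrink finitely many times. Here $r=|z|$ and $\ell=-\log r\ge1$. Let $H$ be the
matrix of the metric in an adapted holomorphic frame. For small $\tau\in\CC$ put
$H_\tau(w,z)=H(w+\tau,z)$ and $u_\tau=d(H,H_\tau)$. Since $H_\alpha$ does not depend on $w$,
the functions $u_\tau$ are uniformly bounded. By (\ref{eq:whitney}),
$\|u_\tau\|_{L^1}\le C|\tau|$. Since $|K(H_\tau)|\le C|\tau||F_{H_\tau}|$, we also have
$Pu_\tau\ge-C|\tau|r^{-2}$.

Now $P\ell=0$ and $P\ell^2\ge cr^{-2}$. So, for suitable constants, the function
$$u_\tau+C_1|\tau|\ell^2-C_2|\tau|^{1/2}\ell$$
is subharmonic, and it is negative where $\ell=|\tau|^{-1/2}$. Take its positive part on
$\{\ell\le|\tau|^{-1/2}\}$ and extend it by zero. This is a subharmonic function with $L^1$
norm $O(|\tau|)$, so it is $O(|\tau|)$. We deduce that $u_\tau\le C|\tau|^{1/2}\ell$, the
bound being trivial where $\ell\ge|\tau|^{-1/2}$.

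Use Taylor's formula on the rescaled balls of Section \ref{s:def}, for real and for
imaginary $\tau$ with $|\tau|=r^{5/4}$. This gives
$$|\theta_w|\le C\bigl(|\tau|^{-1/2}\ell+|\tau|r^{-2}\bigr)\le Cr^{-3/4}.$$
Interpolating with the bounds on higher derivatives, we get
$|F|\le C|\db\theta_w|\le Cr^{-15/8}$.

We now repeat the argument with this better bound. Since $Pr^{1/8}\ge cr^{-15/8}$, the
function $u_\tau+C|\tau|r^{1/8}$ is bounded and subharmonic, so it extends across $\Sigma$.
By the mean value inequality $u_\tau\le C|\tau|$, and hence $|\theta_w|\le C$. By
(\ref{eq:bochner}), the bounded function $u=|\theta_w|^2+C|z|^2$ satisfies $Pu\ge c|F|^2$ off
$\Sigma$. It extends as a subharmonic function, so $Pu$ has locally finite mass. Therefore
$F\in L^2$.

Finally, rescale around any sequence of circles shrinking to $\Sigma$, multiplying the frame
by $r^{-\alpha}$. Since $r^2|F|\to0$, a subsequence converges to a flat metric over
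$\CC\times\CC^*$ at bounded distance from $H_\alpha$. Over $\CC^*$, a flat unitary bundle is a
sum of lines with holonomies $e^{-2\pi i\beta}$, whose holomorphic sections have norm
$|f(z)||z|^\beta$ with $f$ holomorphic. A section of norm $O(|z|^{\alpha_i})$ on the whole of
$\CC^*$ has nonzero components only when $\beta\equiv\alpha_i$ modulo $\ZZ$. Applying this to
the vectors of the frame, we see that the holonomy is conjugate to $\exp(-2\pi i\alpha)$.\qed

\section{Extending the holomorphic structure}\label{s:extension}

We prove (2) of Theorem \ref{thm:equiv}. Take $\delta>0$ much smaller than $1/N$ times the
least distance between distinct numbers of the form $\alpha_i+m$, $m\in\ZZ$. Dilate a small
chart centered on $\Sigma$. We can assume that $A$ is defined on $\{|w|<4,\ 0<|z|<4\}$, that
$\|F\|_{L^2}\le\epsilon$ there, and that the holonomies along the circles are close to their
limit. Here $\epsilon$ is as small as we wish, and the constants may depend on $\alpha$ and
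$\delta$. Write $z=re^{i\vartheta}$.

\subsection{A gauge near the surface}
For $x=(w,z)$ with $|w|,|z|<3$, let $f(x)$ be $r^{-2}$ times the $L^2$ norm of $F$ on the
$r/4$-neighbourhood of the circle through $x$. Then $\|f\|_{L^2}\le C\epsilon$ and
$r^2f\le\epsilon$, and $r^2f\to0$ as $r\to0$. The small energy estimates for anti-self-dual
connections \cite[\S2.3]{DK} give $r^m|\nabla^mF|\le C_mf$ on that circle. By the variation
formula for holonomy, the first two covariant derivatives of the holonomy along the circles
are $O(rf)$ and $O(f)$.

Since $\alpha$ is generic, the bundle is the sum of the eigenlines of this holonomy. The
off-diagonal part $\beta$ of $A$ satisfies $|\beta|\le Crf$ and $|\nabla\beta|\le Cf$. So the
induced connection on each eigenline has curvature $O(f)$. This curvature is an $L^2$ form
which is closed off $\Sigma$. It is closed across $\Sigma$ as well, as one sees using
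logarithmic cutoff functions. Write it on a ball as $da_0$, with $d^*a_0=0$ and
$\|a_0\|_{W^{1,2}}\le C\epsilon$. Elliptic estimates on balls of radius $cr$ give
$$r|a_0(x)|\le C\bigl(\|a_0\|_{L^4(B(x,cr))}+r^2f(x)\bigr),$$
which is $O(\epsilon)$ and tends to zero with $r$. Subtracting $a_0$ we get a flat connection,
whose holonomy is therefore one of the $e^{-2\pi i\alpha_i}$.

It follows that on a neighbourhood of $\{|w|\le2,\ 0<|z|\le2\}$ there is a unitary frame in
which
$$A=i\alpha\,d\vartheta+a,\qquad a\in W^{1,2},\qquad|a|\le C\epsilon/r.$$
Away from $\Sigma$, the form $a$ is $O(\epsilon)$ with all its derivatives. When $a=0$, the
columns of $r^\alpha$ are holomorphic. So by Lemma \ref{lem:frames} there is a holomorphic
frame $e$ near $\{|w|\le1,\ |z|=1\}$ with $e-r^\alpha=O(\epsilon)$ in $C^2$.

\subsection{Holomorphic sections on the normal discs}
Let $Y_\gamma=r^\gamma L^2(dr\,d\vartheta/r)$ on $\{0<|z|\le1\}$, and let $X_\gamma$ be the
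space of $s\in Y_\gamma$ with $r\nabla s\in Y_\gamma$. On the disc over $w$ we have the operator
$$D_w=\bar z\nabla_{\bar z}=\bar z\partial_{\bar z}-\alpha/2+\bar z\,a_{\bar z}(w,\cdot).$$
When $a=0$, the Fourier mode $e^{im\vartheta}$ in the $j$-th component gives a solution of size
$r^{m+\alpha_j}$. Fix $i$, and let $\gamma=\alpha_i-\delta$. Let $\Pi$ be the projection of
$H^{1/2}(S^1,\CC^N)$ onto the modes with $m+\alpha_j>\gamma$. The map
\begin{equation}\label{eq:bvp}
X_\gamma\to Y_\gamma\oplus\operatorname{Im}\Pi,\qquad
s\mapsto\bigl(D_ws,\ \Pi(e^{-1}s|_{r=1})\bigr)
\end{equation}
is an isomorphism when $a=0$ and $e=r^\alpha$, as one checks mode by mode. Hence it is an
isomorphism, uniformly in $w$, when $\epsilon$ is small. The same is true with $\gamma-\delta$
in place of $\gamma$, and with the same $\Pi$.

Let $s_i(w)$ be the solution of $D_ws=0$ for which $\Pi(e^{-1}s)$ is the $i$-th basis vector of
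$\CC^N$. Local elliptic estimates give $|s_i|\le Cr^{\gamma}$. Applying (\ref{eq:bvp}) to a
difference, we get
$$\|s_i(w+\tau)-s_i(w)\|_{X_\gamma}\le
C\bigl(\|a(w+\tau,\cdot)-a(w,\cdot)\|_{L^2}+|\tau|\bigr).$$
So $s_i$ is a $W^{1,2}$ function of $w$ with values in $X_\gamma$.

We claim that $u=\nabla_{\bar w}s_i=\partial_{\bar w}s_i+a_{\bar w}s_i$ vanishes. For almost
every $w$, the form $a(w,\cdot)$ lies in $W^{1,2}$, hence in every $L^q$ with $q<\infty$, and so
$u\in Y_{\gamma-\delta}$. Since $F^{0,2}=0$ we have $D_wu=0$, and hence $u\in X_{\gamma-\delta}$.
Since $e$ is holomorphic, $\Pi(e^{-1}u)=\partial_{\bar w}\Pi(e^{-1}s_i)=0$. This proves the
claim. So $s_i$ is a holomorphic section, and $|s_i|\le Cr^{\alpha_i-\delta}$.

\subsection{The extension and the flag}
The holomorphic function $\det(s_1,\dots,s_N)$ is $O(r^{-N\delta})$, so it extends across
$\Sigma$. It is close to $1$ on $\{r=1/2\}$, and hence on $\{r\le1/2\}$. So the $s_i$ form a
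frame, which we normalise to have determinant one.

Let $s'_j=\sum_is_ig_{ij}$ be another such frame, obtained from another chart or from a smaller
$\delta$. By Cramer's rule $g_{ij}=O(r^{\alpha_j-\alpha_i-N\delta})$. Hence $g_{ij}$ is holomorphic
across $\Sigma$, and vanishes on $\Sigma$ if $i>j$. So these frames define a holomorphic extension
of the bundle, and a holomorphic flag over $\Sigma$.

In an adapted holomorphic frame, the bounds on the $s_i$ and the condition $\det H=1$ give
$d(H,H_\alpha)\le2N\delta|\log r|+C_\delta$ for every small $\delta$. The function
$d(H,H_\alpha)+3N\delta\log r$ is subharmonic and tends to $-\infty$ at $\Sigma$. By the mean value
inequality it is bounded above, on a smaller polydisc, by a multiple of $\|d(H,H_\alpha)\|_{L^1}$
which does not depend on $\delta$. Letting $\delta\to0$, we see that the metric is $\alpha$-adapted.

Finally, the extension is unique. Its local holomorphic sections are those of norm $O(r^{-1/2})$,
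and $L_j$ is spanned by the values of those of norm $O(r^{\alpha_j})$.\qed

\end{document}
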